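# A short proof that Erdmann's scalar vanishes for dihedral blocks with two simple modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic algebra of a 2-block with dihedral defect groups and two simple modules has a presentation involving a scalar $c\in\{0,1\}$. Bleher proved that $c=0$ when the block has a suitable cover with generalized quaternion defect groups, and Eisele removed this hypothesis. We give a short proof for all such blocks. It evaluates the regular character on two explicit elements and uses the factorization of a sum of two cubes.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $2$ and $G$ a finite group. Let $B$ be a block of $kG$ with a dihedral defect group $D$ of order $2^d\ge 8$ and exactly two isomorphism classes of simple modules. Put $n=2^{d-2}$.

Erdmann [Er, Chaps. VI, IX and pp. 294–295] showed that the basic algebra $\Lambda$ of $B$ is one of the following algebras $\Lambda_{i,c}$, with $i\in\{1,2\}$ and $c\in\{0,1\}$. The quiver has vertices $0$ and $1$, a loop $\alpha$ at $0$, and arrows $\beta\colon 0\to1$ and $\gamma\colon 1\to 0$. For $i=2$ there is also a loop $\eta$ at $1$. With paths composed from right to left, the relations are

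$$
\begin{aligned}
\Lambda_{1,c}:\quad&\beta\gamma=0,\qquad \sigma:=(\gamma\beta\alpha)^n=(\alpha\gamma\beta)^n,\qquad \alpha^2=c\,\sigma;\\
\Lambda_{2,c}:\quad&\beta\gamma=\eta\beta=\gamma\eta=0,\qquad \eta^n=\beta\alpha\gamma,\qquad \sigma:=\gamma\beta\alpha=\alpha\gamma\beta,\qquad \alpha^2=c\,\sigma.
\end{aligned}
$$

In both cases $\sigma$ is nonzero and spans the socle of the indecomposable projective module at vertex $0$. In particular,

$$
k\alpha^2\text{ is a left ideal of }\Lambda,\qquad \alpha^3=0,\qquad \beta\alpha^2=0. \tag{1}
$$

**Theorem.** *For every such block, $c=0$. That is, $B$ is Morita equivalent to $\Lambda_{1,0}$ or $\Lambda_{2,0}$.*

### Previous results

Erdmann determined $c$ in some examples, including the principal block of $S_4$ [Er, Cor. V.2.5.1].

Bleher [Bl, Thm. 2] proved the theorem under an additional hypothesis: some central extension $\hat G$ of $G$ by a group of order $2$ has a block with generalized quaternion defect groups whose image in $kG$ contains $B$. Her proof uses Erdmann's classification of quaternion blocks as well as that of dihedral blocks. It determines the kernel of the surjection between the two basic algebras, using the classification of modules over string algebras. Bleher, Llosent and Schaefer [BLS] combined this result with the Gorenstein–Walter theorem to treat all principal blocks.

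The strongest known result is the theorem as stated above, which is due to Eisele [Ei, Cor. 6.9]. He constructs a correspondence between the lifts to characteristic zero of derived equivalent algebras. He then analyses the lifts of the algebras in question and shows that, for $c=1$, none has the properties of a block. This is the only direct proof of the general statement that I know, and it is the one cited in recent work [EEKLS, §3].

### What is new

The contribution of this note is the proof. It gives Bleher's theorem, and Eisele's strengthening of it, by one calculation with characters. It uses no covering group, quaternion blocks, string modules, derived equivalences or classification of groups, and it does not determine the structure of a lift of $B$. Its inputs are Erdmann's description of $B$ and classical character theory due to Brauer, listed in Section 2.

The idea of finding the obstruction in characteristic zero, in the symmetric order lifting $B$, is Eisele's. Here the obstruction is reduced to a single identity. Let $\lambda$ be the linear form "coefficient of $1$" on the $2$-adic group ring. We construct elements $u,v$ such that $v-u$ reduces to a unit times $\alpha^2$, and whose values on the irreducible characters of $B$ are

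$$
(1,-1,u_3,u_4,0,\dots,0)\qquad\text{and}\qquad(1,-1,u_3^3,u_4^3,0,\dots,0).
$$

The regular character then gives $\lambda(v)=(u_3^2-u_3u_4+u_4^2)\,\lambda(u)$, and this forces $\alpha^2=0$.

## 2. Classical facts

Let $W$ be the ring of Witt vectors of $k$. Let $K$ be a finite extension of its field of fractions containing the $|G|$-th roots of unity. Let $\mathcal O$ be the valuation ring of $K$, with maximal ideal $\mathfrak m$. Then $\mathcal O/\mathfrak m=k$ and $\mathfrak m\cap W=2W$. A bar denotes reduction modulo $\mathfrak m$, and characters are extended linearly to $KG$.

**(A) The decomposition matrix** ([Er, pp. 294–295]; see also [BLS, §3.1]). The block $B$ has irreducible characters $\chi_1,\dots,\chi_{n+3}$, with the following decomposition numbers.

| | $\chi_1$ | $\chi_2$ | $\chi_3$ | $\chi_4$ | $\chi_j$ for $j\ge5$, if $i=1$ | $\chi_j$ for $j\ge5$, if $i=2$ |
|---|:-:|:-:|:-:|:-:|:-:|:-:|
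| vertex $0$ | 1 | 1 | 1 | 1 | 2 | 0 |
| vertex $1$ | 0 | 0 | 1 | 1 | 1 | 1 |

In particular, $\chi_1(1)=\chi_2(1)$ and $\chi_3(1)=\chi_4(1)$.

**(B) Brauer's results on dihedral blocks** ([Br2]; we are in his case (ab), see also [BLS, §3.2]). The characters $\chi_1,\dots,\chi_4$ have height zero. They are $2$-rational, so their values on $G$ lie in $W$. There are an involution $s\in G$ and a block $b$ of $C_G(s)$ with $b^G=B$ such that $b$ has a single irreducible Brauer character $\psi$ and Cartan matrix $(4)$.

Here $s$ is a noncentral involution of $D$ that is not fused to the central involution in the fusion system of $B$. The block $b$ has the Klein four group $C_D(s)$ as a defect group.

**(C) General facts on generalized decomposition numbers.** With $s$ and $\psi$ as in (B), put $\delta_j=d^{\,s}_{\chi_j\psi}$. These numbers are rational integers, since $s$ is an involution.

- By the orthogonality relations [N, Ch. 5], $\sum_j\delta_j^2$ equals the Cartan invariant of $b$, and $(\delta_j)_j$ is orthogonal to both rows of the table in (A).
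- A height zero character of a block has a nonzero generalized decomposition number at every subsection of that block [Br1], [Bro]. Thus $\delta_1,\dots,\delta_4\neq0$.

We need (B) and (C) only for the following consequence.

**Lemma.** $(\chi_1-\chi_2)(\mathcal OG)=2\mathcal O$.

*Proof.* By (A), $\chi_1$ and $\chi_2$ have the same reduction modulo $\mathfrak m$. Their values on $G$ lie in $W$, so they are congruent modulo $2$. This gives one inclusion.

Since $\sum_j\delta_j^2=4$ and $\delta_1,\dots,\delta_4$ are nonzero integers, we have $\delta_j=\pm1$ for $j\le4$ and $\delta_j=0$ for $j\geq5$. Orthogonality now gives $\delta_1+\delta_2+\delta_3+\delta_4=0$ and $\delta_3+\delta_4=0$. Hence $\delta_1-\delta_2=\pm2$.

Let $f\in\mathcal OC_G(s)$ be a primitive idempotent corresponding to $\psi$. Then $\chi_j(sf)=\delta_j$. Indeed, in a module affording $\chi_j$, both sides equal the multiplicity of $\psi$ in the $(+1)$-eigenspace of $s$ minus its multiplicity in the $(-1)$-eigenspace. Therefore $(\chi_1-\chi_2)(sf)=\pm2$. ∎

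## 3. Proof of the theorem

Let $\mathbf B$ be the block of $\mathcal OG$ lifting $B$. Realize $\Lambda$ as an idempotent subalgebra of $B$, and lift its two vertex idempotents to orthogonal idempotents $e_0,e_1\in\mathbf B$. Put

$$
e=e_0+e_1,\qquad A=e\,\mathcal OG\,e,\qquad\text{so that}\qquad A/\mathfrak mA=\Lambda .
$$

Let $V_j$ be a $KG$-module affording $\chi_j$. The entries of the table in (A) are the dimensions of $e_0V_j$ and $e_1V_j$.

Since $e$ annihilates no simple $B$-module, $\mathbf B=\mathbf Be\mathbf B$. Also $\chi_j(geh)=\chi_j(ehge)$ for $g,h\in\mathbf B$. The Lemma therefore gives

$$
(\chi_1-\chi_2)(A)=2\mathcal O. \tag{2}
$$

### Step 1. A normalized lift of the loop

Lift each arrow to an element of the appropriate component $e_lAe_m$. Let $a\in e_0Ae_0$ be the lift of $\alpha$, and $y\in e_1Ae_0$ the lift of $\beta$. By Nakayama's lemma, the lifted arrows together with $e_0,e_1$ generate the $\mathcal O$-algebra $A$.

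By (A), $\chi_1$ and $\chi_2$ restrict to algebra homomorphisms $A\to\mathcal O$ sending $e_0$ to $1$ and $e_1$ to $0$. They therefore kill every lifted arrow other than $a$. Put $a_1=\chi_1(a)$ and $a_2=\chi_2(a)$. Both lie in $\mathfrak m$, because $\alpha$ is nilpotent.

The two homomorphisms agree modulo $a_1-a_2$ on the generators, and hence on all of $A$. So $(\chi_1-\chi_2)(A)=(a_1-a_2)\mathcal O$. By (2), $r=2/(a_1-a_2)$ is a unit of $\mathcal O$. Define

$$
x=e_0+r\,(a-a_1e_0)\in e_0Ae_0 .
$$

Then

$$
\chi_1(x)=1,\qquad \chi_2(x)=-1,\qquad \bar x=\bar e_0+\bar r\alpha .
$$

In characteristic $2$ we have $\bar x^2=\bar e_0+\bar r^2\alpha^2$. By (1), it follows that

$$
\beta\bar x^2=\beta,\qquad \bar x^3-\bar x=\bar r^2\alpha^2. \tag{3}
$$

### Step 2. The elements $u$ and $v$

**Claim.** *There are $u,v\in A$ with $\bar u=\bar x$ and $\bar v=\bar x^3$, and scalars $u_3,u_4\in\mathcal O$, such that*

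$$
\begin{aligned}
(\chi_j(u))_j&=(1,-1,u_3,u_4,0,\dots,0),\\
(\chi_j(v))_j&=(1,-1,u_3^3,u_4^3,0,\dots,0).
\end{aligned}\tag{4}
$$

If $i=2$, take $u=x$ and $v=x^3$. This works because $e_0V_j$ is a line for $j\le4$ and is zero for $j\ge5$.

Now let $i=1$, and put $F=e_1Ae_1$. Every path from $0$ to $1$ has the form $w\beta\alpha^m$, where $w$ is a possibly trivial path from $1$ to $1$. Since $\beta\alpha^2=0$, we get

$$
\bar e_1\Lambda\bar e_0=\bar F\beta+\bar F\beta\alpha=\bar F\beta+\bar F\beta\bar x .
$$

By Nakayama's lemma, $e_1Ae_0=Fy+Fyx$. By (3), $yx^2-y\in\mathfrak m\,e_1Ae_0$. Hence

$$
yx^2=t\,yx+p\,y\qquad\text{for some } t\in\mathfrak mF,\ p\in F. \tag{5}
$$

Define

$$
u=x-t,\qquad v=x^3-t^3-3tp .
$$

As $\bar t=0$, these elements have the required reductions. For $j=1,2$, both $t$ and $p$ act as zero on $V_j$, which gives the first two entries in (4).

For $j\ge3$, the space $e_1V_j$ is a line, on which $t$ and $p$ act as scalars $\tau$ and $\pi$. Let $X$ be the action of $x$ on $e_0V_j$. Then

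$$
\chi_j(u)=\operatorname{tr}X-\tau,\qquad \chi_j(v)=\operatorname{tr}(X^3)-\tau^3-3\tau\pi .
$$

The map $KG\to\operatorname{End}_K(V_j)$ is surjective, so the image of $e_1Ae_0$ spans $H=\operatorname{Hom}_K(e_0V_j,e_1V_j)$. Thus $y$ and $yx$ span $H$.

- **Suppose $j\in\{3,4\}$.** Then $X$ is a scalar $\xi$, so $y$ spans the line $H$. Equation (5) gives $\pi=\xi(\xi-\tau)$. Hence
$$
\chi_j(v)=\xi^3-\tau^3-3\tau\xi(\xi-\tau)=(\xi-\tau)^3=\chi_j(u)^3 .
$$

- **Suppose $j\ge5$.** Then $\dim H=2$, so $y,yx$ is a basis of $H$. Right multiplication by $x$ on $H$ is the transpose of $X$. By (5), its matrix in this basis is $\left(\begin{smallmatrix}0&\pi\\1&\tau\end{smallmatrix}\right)$. Hence $\operatorname{tr}X=\tau$ and $\operatorname{tr}(X^3)=\tau^3+3\tau\pi$, so $\chi_j(u)=\chi_j(v)=0$.

This proves the Claim.

For either value of $i$, we have $\bar u=\bar e_0+\bar r\alpha$, and the nilpotent element $\alpha$ has trace zero on every $kG$-module. So $\chi_j(u)\equiv\chi_j(e_0)\pmod{\mathfrak m}$ for all $j$. In particular,

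$$
u_3\equiv u_4\equiv1\pmod{\mathfrak m}. \tag{6}
$$

### Step 3. The regular character

Let $\lambda\colon\mathcal OG\to\mathcal O$ send an element to its coefficient of $1$. This is $|G|^{-1}$ times the regular character, so

$$
\lambda(z)=\frac1{|G|}\sum_{j}\chi_j(1)\chi_j(z)\qquad\text{for } z\in A.
$$

Since $\chi_1(1)=\chi_2(1)$ and $\chi_3(1)=\chi_4(1)$, the values in (4) give

$$
\lambda(u)=\frac{\chi_3(1)}{|G|}\,(u_3+u_4),\qquad
\lambda(v)=\frac{\chi_3(1)}{|G|}\,(u_3^3+u_4^3).
$$

Therefore

$$
\lambda(v)=(u_3^2-u_3u_4+u_4^2)\,\lambda(u).
$$

The first factor is congruent to $1$ modulo $\mathfrak m$ by (6), and $\lambda(u)\in\mathcal O$. So $\lambda(v-u)\in\mathfrak m$. By (3), $v-u$ reduces to $\bar r^2\alpha^2$, and $\bar r\neq0$. Hence the reduction $\bar\lambda\colon kG\to k$ satisfies

$$
\bar\lambda(\alpha^2)=0 .
$$

Finally, let $g\in G$. Since $\bar\lambda$ is a trace function and $\alpha^2=\bar e\alpha^2\bar e$, the coefficient of $g^{-1}$ in $\alpha^2\in kG$ is

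$$
\bar\lambda(g\alpha^2)=\bar\lambda(\bar eg\bar e\cdot\alpha^2).
$$

By (1), $\bar eg\bar e\cdot\alpha^2$ is a scalar multiple of $\alpha^2$, so this coefficient is zero. Thus $c\,\sigma=\alpha^2=0$, and $c=0$. ∎

**Remark.** The formulas for $u$ and $v$ when $i=1$ were suggested by the two-term tilting complexes of Okuyama and Rickard, and by Holm's derived equivalence between the two families [H]. Equation (5) extends $x$ to an endomorphism of the complex $(Ae_1)^2\to Ae_0$ given by $y$ and $yx$. Up to commutators, $u$ and $v$ are the alternating traces of this endomorphism and of its cube. The proof does not depend on this interpretation.
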